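# A short proof of the Gärtner–den Hollander theorem on intermittency in a catalytic medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the main theorems of Gärtner and den Hollander on the annealed Lyapunov exponents of the parabolic Anderson model driven by a Poisson field of random walks. The hard part is the asymptotics for large diffusion constant, which contains a polaron term in dimension three. We obtain it from an energy identity, one exponential martingale and an elementary spectral bound, without a large deviation principle or a compactness argument. The proof gives a rate of convergence. We also prove their conjecture that the three-dimensional model is intermittent for every diffusion constant.

## 1. Introduction

Let $\Delta f(x)=\sum_{|y-x|=1}(f(y)-f(x))$ on $\mathbb Z^d$, and fix $\gamma,\rho,\nu>0$ and $\kappa\ge0$. Let $(Y_j)$ be independent random walks with generator $\rho\Delta$, started from a Poisson field of intensity $\nu$. Let $u$ be the Feynman–Kac solution of
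$$\partial_tu=\kappa\Delta u+\xi u,\qquad u(\cdot,0)=1,\qquad \xi(x,t)=\gamma\sum_j\delta_{Y_j(t)}(x).$$
Write $\langle\cdot\rangle$ for the average over $\xi$. For $p\in\mathbb N$ put
$$\Lambda_p(t)=\frac1{pt}\log\langle u(0,t)^p\rangle-\nu\gamma,\qquad 
\lambda_p=\lim_{t\to\infty}\Lambda_p(t),\qquad 
\widehat\lambda_p=\lim_{t\to\infty}\frac1t\log\Lambda_p(t).$$
Let $P_t(x)$ be the heat kernel of $\Delta$. Let $G=\int_0^\infty P_t(0)\,dt$, which is finite exactly when $d\ge3$; it is $1/r_d$ in the notation of [3]. Set
$$g=\frac{p\gamma G}{\rho},\qquad \beta=\frac{p\nu\gamma^2}{\rho},\qquad \mu(r)=\sup\operatorname{Sp}(\Delta+r\delta_0).$$
Unmarked norms are $L^2$ or $\ell^2$ norms. The polaron constant is
$$\mathcal P=\sup_{F\in H^1(\mathbb R^3),\ \|F\|=1}\big[\mathcal D(F)-\|\nabla F\|^2\big],\qquad 
\mathcal D(F)=\iint\frac{F(x)^2F(y)^2}{4\pi|x-y|}\,dx\,dy .$$

**Theorem 1.** *Let $d,p\ge1$.*

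*(a) The limit $\widehat\lambda_p$ exists and equals $\rho\mu(p\gamma/\rho)$.*

*(b) The limit $\lambda_p$ exists. It is finite if $g<1$ and infinite if $g\ge1$.*

*(c) If $g<1$, then $\kappa\mapsto\lambda_p(\kappa)$ is continuous, convex and strictly decreasing on $[0,\infty)$, and $\lambda_p(0)=\nu\gamma g/(1-g)$.*

*(d) If $g<1$, then as $\kappa\to\infty$,*
$$\kappa\lambda_p(\kappa)=\nu\gamma^2G+\mathbf 1_{\{d=3\}}\,\beta^2\mathcal P+O(\kappa^{-1/10}).$$

With $o(1)$ as the error in (d), this is Theorems 1.4 and 1.5 of Gärtner and den Hollander [3]. The next statement is their Conjecture 1.7, restated in [6]. They proved it for small and for large $\kappa$.

**Theorem 2.** *If $d=3$, $p\ge2$ and $g<1$, then $\lambda_p(\kappa)>\lambda_{p-1}(\kappa)$ for every $\kappa\ge0$.*

### Previous work

The only earlier proof of (d) that I know is the original one. It fills Sections 5–8 of [3], more than half of a 69-page paper. It splits the interaction into three time regimes and estimates mixed and remainder terms separately. The polaron term comes from uniform large deviation principles for occupation measures, periodization and a compactness argument.

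Gärtner, den Hollander and Maillard [4, 5] proved the analogue for an exclusion catalyst. They extract the term containing $G$ with a corrector and an exponential martingale, and they freeze the medium on time blocks. For the polaron term they again use large deviations.

For the Fröhlich polaron, the strong coupling limit is due to Donsker and Varadhan [2]. Lieb and Thomas [9] gave a shorter operator proof, using the frequency cutoff of Lieb and Yamazaki [10], spatial localization, block modes and coherent states. Bley and Thomas [1] obtained simple martingale bounds, whose constant is not sharp at strong coupling. These results do not cover the present model, where high frequencies contribute at leading order and the field feeds back into its own source.

### What is new

We borrow the frequency cutoff and completion of the square from [9, 10], the martingale method from [1, 4], and freezing from [5]. The new ingredient is to keep the field $w$ created by the walks as an adapted process, and to use the energy identity of its heat equation. This does two things.

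- At low frequencies, it replaces the self-interaction by a slowly varying potential that is *determined by the past*. Every value of this potential obeys the sharp spectral bound. So we can simply condition on the past, and need no union bound over occupation measures.
- At high frequencies, it bounds the variance of the martingale by a small multiple of the functional being estimated. The feedback terms have the same form, and all these errors are absorbed together.

One argument then gives the upper bound for all $p$ and all $d\ge3$. The lower bound is a change of measure followed by Cauchy–Schwarz. The easier parts (a)–(c), proved in Section 2, follow [3] with some shortcuts. No result of the cited papers is assumed.

### Notation

We write $\hat f(k)=\sum_xe^{ik\cdot x}f(x)$ and $\oint=(2\pi)^{-d}\int_{[-\pi,\pi]^d}dk$. Put $\varphi(k)=\sum_{j=1}^d|1-e^{ik_j}|^2$. Then $\varphi\asymp|k|^2$, $\varphi^{-1}=|k|^{-2}+O(1)$, and
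$$P_t(x)=\oint e^{-t\varphi-ik\cdot x},\qquad G=\oint\frac1\varphi,\qquad \|\nabla f\|^2:=\sum_{j=1}^d\|f(\cdot+e_j)-f\|^2=\oint\varphi|\hat f|^2 .$$
A Poisson variable $J$ satisfies $\mathbb P(J>R)\le e^{2\mathbb EJ-R}$; we call this the Poisson tail bound.

## 2. The moment formula and parts (a)–(c)

Let $X=(X_1,\dots,X_p)$ be independent walks with generator $\kappa\Delta$. Write $\mathbb E_x$ when $X(0)=x$, and $\mathbb E=\mathbb E_0$. The Feynman–Kac formula gives
$$u(0,t)^p=\mathbb E\exp\int_0^t\sum_q\xi(X_q(s),t-s)\,ds.$$
Fix $X$. A catalyst particle $Y$ started at $y$ contributes the mean factor
$$1+w_t(y):=E^Y_y\exp\Big(\gamma\int_0^t\sum_q\mathbf 1\{Y(s)=X_q(t-s)\}\,ds\Big).$$
By Feynman–Kac again, $w$ is the solution in $\ell^1(\mathbb Z^d)$ of
$$\partial_tw_t=\rho\Delta w_t+\gamma\sum_q(1+\omega_q(t))\,\delta_{X_q(t)},\qquad w_0=0,\qquad \omega_q(t):=w_t(X_q(t)).\tag{1}$$
Averaging over the Poisson field gives $\exp(\nu\sum_yw_t(y))$. Summing (1) over $y$, we obtain
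$$\Lambda_p(t)=\frac1{pt}\log Z_t,\qquad Z_t=\mathbb Ee^{\nu\gamma A_t},\qquad A_t=\int_0^t\sum_q\omega_q(s)\,ds .$$

Iterating Duhamel's formula in (1) gives
$$w_t(x)=\sum_{n\ge1}\gamma^n\sum_{q_1,\dots,q_n}\int_{t>s_1>\dots>s_n>0}\prod_{j=1}^nP_{\rho(s_{j-1}-s_j)}(y_{j-1}-y_j)\,ds,\tag{2}$$
where $s_0=t$, $y_0=x$ and $y_j=X_{q_j}(s_j)$. The $n$th term is at most $(p\gamma t)^n/n!$. Let $\bar w(t)$ be the value of (2) for $x=0$ and $X\equiv0$. Since $P_s(y)\le P_s(0)$,
$$0\le w_t(x)\le\bar w(t),\qquad \bar w(t)\uparrow\sum_{n\ge1}g^n\quad\text{as }t\to\infty.\tag{3}$$
The walks make no jump before time $t$ with probability $e^{-2d\kappa pt}$. Therefore
$$\frac{\nu\gamma}t\int_0^t\bar w(s)\,ds-2d\kappa\le\Lambda_p(t)\le\frac{\nu\gamma}t\int_0^t\bar w(s)\,ds.\tag{4}$$

Call a real functional $U$ of the path on $[0,t]$ *positive definite* if it is a mixture, with respect to a finite positive measure, of characters
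$$\chi(X)=\exp\Big(i\sum_{j=1}^nk_j\cdot X(s_j)\Big),\qquad n\ge0,\ k_j\in\mathbb R^{dp},\ s_j\in[0,t].$$
Inserting the Fourier formula for $P$ in (2) and expanding the exponential shows that $e^{\nu\gamma A_t}$ is positive definite. Its mixing measure does not depend on $\kappa$, and its total mass is the finite value at $X\equiv0$.

Put $h(s)=\sum_jk_j\mathbf 1\{s\le s_j\}$. Independence of increments gives
$$\mathbb E_x\chi=e^{ih(0)\cdot x}e^{-\kappa c(h)},\qquad c(h)=\int_0^t\sum_{l=1}^{dp}2(1-\cos h_l(s))\,ds\ge0.\tag{5}$$

**Lemma 3.** *Let $U>0$ be positive definite. Then:*

*(i) $\log\mathbb EU$ is convex and nonincreasing in $\kappa$;*

*(ii) $\mathbb E_xU\le\mathbb EU$ for all $x$;*

*(iii) $\mathbb E[U;X(t)=x]\le\mathbb E[U;X(t)=0]$ for all $x$.*

*Proof.* Parts (i) and (ii) follow from (5), since mixtures of exponentials are log-convex. For (iii), the Fourier transform of the left side in $x$ is $\mathbb E[Ue^{ik\cdot X(t)}]$, which is nonnegative by (5). ∎

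**Proof of (a).** Let $H=\rho\Delta+p\gamma\delta_0$. The top of its spectrum is $\zeta=\rho\mu(p\gamma/\rho)\ge0$. By (1), $\bar w(t)=p\gamma\int_0^t(\delta_0,e^{sH}\delta_0)\,ds$.

If $\zeta>0$, it is an eigenvalue, because $H$ is a rank-one perturbation of $\rho\Delta\le0$. The eigenfunction cannot vanish at $0$, since it would then be an eigenfunction of $\rho\Delta$. Hence $(\delta_0,e^{sH}\delta_0)\asymp e^{s\zeta}$, and (4) gives $\widehat\lambda_p=\zeta$.

If $\zeta=0$, then (4) gives $\Lambda_p(t)=O(t)$. Also $t\Lambda_p(t)\ge\Lambda_p(1)>0$ for $t\ge1$, because $A_t$ is increasing. Hence $\widehat\lambda_p=0$. ∎

**Proof of (b).** If $g\ge1$, use (3) and (4). If $g<1$, then $A_t\le ptg/(1-g)$. Put
$$z_t=\mathbb E[e^{\nu\gamma A_t};X(t)=0]\ge e^{-2d\kappa pt}.$$
Restricting the integrals in (2) to times after $s$ shows that $A_{s+t}(X)\ge A_s(X)+A_t(X(s+\cdot))$. So $z_{s+t}\ge z_sz_t$, and $t^{-1}\log z_t$ has a finite limit by Fekete's lemma.

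By the Poisson tail bound, for a large constant $R$ the paths with more than $Rt$ jumps contribute at most $z_t$ to $Z_t$. Lemma 3(iii) then gives
$$z_t\le Z_t\le\big((2Rt+1)^{dp}+1\big)z_t,$$
so $t^{-1}\log Z_t$ has the same limit. ∎

**Proof of (c), given (d).** The value at $0$ and continuity at $0$ follow from (3) and (4). By Lemma 3(i), $\lambda_p$ is convex and nonincreasing, hence also continuous on $(0,\infty)$. If such a function is not strictly decreasing, it is eventually constant. This is impossible, since $\kappa\lambda_p(\kappa)$ has a finite positive limit by (d). ∎

## 3. Reduction of (d) to three estimates

In Sections 3–6 we assume that $g<1$, so $d\ge3$, and that $\kappa$ is large. Constants $C$ and $O(\cdot)$ depend only on $d,p,\gamma,\rho,\nu$. Fix an accuracy, a frequency cutoff and a block length:
$$\varepsilon=\kappa^{-1/10},\qquad K=\kappa^{-4/5},\qquad L=\kappa^{6/5}.$$
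Let $\oint_{\rm lo}$ and $\oint_{\rm hi}$ denote the parts of $\oint$ over $|k|\le K$ and $|k|>K$. Then
$$\oint_{\rm lo}1\le CK^3,\qquad \oint_{\rm lo}\frac1\varphi\le CK^{d-2}\le CK,\qquad \oint_{\rm hi}\frac1{\varphi^2}\le\frac CK=C\kappa\varepsilon^2.\tag{6}$$
For real $f\in\ell^2(\mathbb Z^d)$ and $b>0$, define
$$D(f)=\oint\frac{|\widehat{f^2}|^2}\varphi,\qquad D_K(f)=\oint_{\rm lo}\frac{|\widehat{f^2}|^2}\varphi,\qquad 
\Pi(b)=\sup_{\|f\|=1}\big[bD_K(f)-\kappa\|\nabla f\|^2\big].$$
We have $\Pi\ge0$, since $\|\nabla f\|$ can be arbitrarily small.

We will show that, for some $b_\pm=\beta+O(\varepsilon)$,
$$\lambda_p\le\frac{\nu\gamma^2G}\kappa+\Pi(b_+)+\frac{C\varepsilon}\kappa,\tag{7}$$
$$\lambda_p\ge\frac{\nu\gamma^2G}{\kappa+\rho}+\Pi(b_-),\tag{8}$$
and that, uniformly in $b\in[\beta/2,2\beta]$,
$$\kappa\Pi(b)=\mathbf 1_{\{d=3\}}b^2\mathcal P+O(\varepsilon).\tag{9}$$
Together these prove (d).

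## 4. The upper bound (7)

### Step 1. The energy identity

In Fourier variables, (1) reads
$$\partial_t\hat w_t=-\rho\varphi\hat w_t+\gamma\sum_q(1+\omega_q)e^{ik\cdot X_q(t)}.\tag{10}$$
The source is bounded by (3). Hence, for every path and all $t$ and $k$,
$$\varphi|\hat w_t|\le C,\qquad|\partial_t\hat w_t|\le C.\tag{11}$$
Let $v_t(x)=\oint_{\rm lo}e^{-ik\cdot x}\hat w_t$ be the low-frequency part of $w_t$. It is real, and $|v_t|\le CK$ by (6) and (11).

Multiply (10) by $\overline{\hat w_t}$, take real parts, and integrate over $|k|\le K$ and $t\le T$. This gives
$$\tfrac12\|v_T\|^2+\rho\int_0^T\|\nabla v_t\|^2dt=\gamma\int_0^T\sum_q(1+\omega_q)\,v_t(X_q(t))\,dt.\tag{12}$$
Integrating over all $k$ gives the same identity with $w$ in place of $v$. Since $0\le\omega_q\le C$, it follows that
$$\int_0^T\|\nabla w_t\|^2dt\le CA_T.\tag{13}$$

Define
$$V_t(x)=2v_t(x)-\frac\rho{p\gamma}\|\nabla v_t\|^2,\qquad S_T=\int_0^T\sum_qV_t(X_q(t))\,dt,$$
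and let $A_T^{\rm lo}=\int_0^T\sum_qv_t(X_q(t))\,dt$. By (12),
$$\frac\rho\gamma\int_0^T\|\nabla v_t\|^2dt\le A_T^{\rm lo}+CKA_T.$$
The left side equals $2A^{\rm lo}_T-S_T$, so
$$A_T^{\rm lo}\le S_T+CKA_T.\tag{14}$$

### Step 2. Low frequencies

We claim that, for $0<a\le2\nu\gamma$ and $T\in L\mathbb N$,
$$\frac1{pT}\log\mathbb Ee^{aS_T}\le\Pi(b)+\frac{C\varepsilon}\kappa,\qquad\text{where } b=\frac{ap\gamma}\rho.\tag{15}$$

For $\|f\|=1$, completing the square gives
$$\sum_xV_t(x)f(x)^2=\oint_{\rm lo}\Big[2\operatorname{Re}\big(\overline{\hat w_t}\,\widehat{f^2}\big)-\frac\rho{p\gamma}\varphi|\hat w_t|^2\Big]\le\frac{p\gamma}\rho D_K(f).$$
Thus $\kappa\Delta+aV_t\le\Pi(b)$ as operators on $\ell^2$, for every path and every $t$. By (6) and (11) we also have $|V_t|\le CK$ and $|\partial_tV_t|\le CK^3$.

Let $W$ be any fixed potential with $|W|\le1$ and $\kappa\Delta+W\le\Pi(b)$. Let $B$ be the cube of radius $(4d\kappa+1)L$ around $x$. For one walk started at $x$, the Poisson tail bound gives $\mathbb P_x(X_1(L)\notin B)\le e^{-L}$. Hence
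$$\mathbb E_xe^{\int_0^LW(X_1(t))dt}\le(\delta_x,e^{L(\kappa\Delta+W)}\mathbf 1_B)+1\le(C\kappa L)^{d/2}e^{L\Pi(b)}.\tag{16}$$

In $S_T$, replace $V_t$ by $V_{nL}$ on each block $[nL,(n+1)L)$. This changes $S_T$ by at most $CK^3LT$. Given the paths up to time $nL$, the potential $W=aV_{nL}$ is fixed and the $p$ walks continue independently. Applying (16) block by block, starting from the last, gives
$$\frac1{pT}\log\mathbb Ee^{aS_T}\le\Pi(b)+CK^3L+\frac{C\log\kappa}L .$$
Since $K^3L=1/L=\varepsilon^2/\kappa$, this proves (15).

### Step 3. High frequencies

For $x=(x_1,\dots,x_p)\in\mathbb Z^{dp}$, define the real-valued corrector
$$\Psi_t(x)=\frac1{\kappa+\rho}\oint_{\rm hi}\bigg[\sum_q\frac{\hat w_t\,e^{-ik\cdot x_q}}\varphi+\frac\gamma{2\kappa}\sum_{q\ne r}\frac{e^{ik\cdot(x_r-x_q)}}{\varphi^2}\bigg].$$
By (6) and (11), $|\Psi_t|\le C\varepsilon^2$, and the second sum contributes at most $C\varepsilon^2/\kappa$.

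Let $\mathcal L=\kappa\sum_q\Delta_{x_q}$ be the generator of $X$. It multiplies the terms of the first sum by $-\kappa\varphi$, and those of the second by $-2\kappa\varphi$. So (10) gives
$$(\partial_t\Psi_t+\mathcal L\Psi_t)(X(t))=-\sum_q(w_t-v_t)(X_q(t))+\frac\gamma{\kappa+\rho}\oint_{\rm hi}\frac1\varphi\Big[p+\sum_{q,r}\omega_re^{ik\cdot(X_r(t)-X_q(t))}\Big].$$
Here the second sum in $\Psi$ has cancelled the terms with $q\neq r$ that carry no factor $\omega_r$. The last term on the right is at most $\frac{p\gamma G}\kappa(1+\sum_r\omega_r)$. Put
$$M_T=\Psi_T(X(T))-\Psi_0(X(0))-\int_0^T(\partial_t\Psi_t+\mathcal L\Psi_t)(X(t))\,dt.$$
Integrating in time, we obtain
$$A_T-A_T^{\rm lo}\le M_T+\frac{p\gamma G}\kappa(T+A_T)+C.\tag{17}$$

For each $x$, the process $\Psi_t(x)$ is adapted, continuous and piecewise $C^1$. Thus $M$ is the compensated sum of the jumps of $\Psi_t(X(t))$. With $\Phi(z)=e^z-1-z$, the usual exponential martingale of a jump process gives
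$$\mathbb E\exp\bigg(\frac{M_T}\varepsilon-\kappa\int_0^T\sum_{y\sim X(t)}\Phi\Big(\frac{\Psi_t(y)-\Psi_t(X(t))}\varepsilon\Big)dt\bigg)\le1,\tag{18}$$
where $y$ runs over the $2dp$ neighbours of $X(t)$.

For neighbours $x,y$, use $|1-e^{ik_j}|\le\varphi^{1/2}$, then Cauchy–Schwarz and (6):
$$|\Psi_t(y)-\Psi_t(x)|\le\frac1\kappa\oint_{\rm hi}\frac{\varphi^{1/2}|\hat w_t|}{\varphi}+\frac{C\varepsilon^2}\kappa\le\frac{C\varepsilon}{\sqrt\kappa}\|\nabla w_t\|+\frac{C\varepsilon^2}\kappa.$$
The arguments of $\Phi$ in (18) are $O(\varepsilon)$, because $|\Psi_t|\le C\varepsilon^2$. Also $\Phi(z)\le z^2$ for $|z|\le1$. So by (13), the subtracted term in (18) is at most
$$C\int_0^T\big(\|\nabla w_t\|^2+\kappa^{-1}\big)dt\le C_1(A_T+T/\kappa).$$
Therefore
$$\mathbb Ee^{N_T/\varepsilon}\le1,\qquad\text{where } N_T=M_T-C_1\varepsilon(A_T+T/\kappa).\tag{19}$$

### Step 4. Conclusion

Add (14) and (17), and move all multiples of $A_T$ to the left. Since $K$ and $1/\kappa$ are at most $\varepsilon$, we get the pathwise inequality
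$$(1-C_2\varepsilon)A_T\le S_T+N_T+(p\gamma G+C\varepsilon)\frac T\kappa+C.$$
Put $\alpha=\nu\gamma/(1-C_2\varepsilon)$ and $a=\alpha/(1-\alpha\varepsilon)$. Both equal $\nu\gamma+O(\varepsilon)$. By Hölder's inequality and (19),
$$\mathbb Ee^{\alpha(S_T+N_T)}\le\big(\mathbb Ee^{aS_T}\big)^{1-\alpha\varepsilon}\big(\mathbb Ee^{N_T/\varepsilon}\big)^{\alpha\varepsilon}\le\big(\mathbb Ee^{aS_T}\big)^{1-\alpha\varepsilon}.$$
Apply (15), recall that $\Pi\ge0$, and let $T\to\infty$ in $L\mathbb N$. This proves (7) with $b_+=ap\gamma/\rho$. ∎

## 5. The lower bound (8)

Let $f\ge0$ have finite support and $\|f\|=1$. Under $Q$, let $X_1,\dots,X_p$ be independent chains that jump from $x$ to a neighbour $y$ at rate $\kappa f(y)/f(x)$, each started from the reversible law $f^2$.

Along its own paths, one such chain has log-density
$$\log\frac{f(X_1(T))}{f(X_1(0))}-\kappa\int_0^T\frac{\Delta f}f(X_1(t))\,dt$$
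with respect to the walk started from $f^2$. By stationarity, its $Q$-mean is $\kappa T\|\nabla f\|^2$. Lemma 3(ii) and Jensen's inequality therefore give, for positive definite $U\ge1$ on $[0,T]$,
$$\log\mathbb EU\ge\mathbb E^Q\log U-p\kappa T\|\nabla f\|^2.\tag{20}$$

Keeping only $n=1$ in (2), we have $A_T\ge\sum_{q,r}B_T^{qr}$, where
$$B_T^{qr}=\gamma\int_0^T\!\!\int_0^tP_{\rho s}\big(X_q(t)-X_r(t-s)\big)\,ds\,dt.$$
By stationarity,
$$I_{qr}:=\lim_{T\to\infty}\frac{\mathbb E^QB^{qr}_T}T=\gamma\oint\int_0^\infty e^{-\rho s\varphi}\,\mathbb E^Qe^{-ik\cdot(X_q(s)-X_r(0))}\,ds.\tag{21}$$
We will see that the last expectation is nonnegative, which justifies the order of integration. Put $m(k)=|\widehat{f^2}(k)|^2\le1$.

For $q\ne r$, the expectation equals $m$. Hence $I_{qr}=\gamma D(f)/\rho$.

For $q=r$, split $e^{ik\cdot x}$ into its mean and an orthogonal part in $\ell^2(f^2)$. By reversibility, the expectation equals $m+\int e^{-sz}\sigma(dz)$ for a spectral measure $\sigma$ on $[0,\infty)$ of mass $1-m$. The first moment of $\sigma$ is the Dirichlet form of $e^{ik\cdot x}$:
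$$\int z\,\sigma(dz)=\kappa\sum_{j=1}^d|1-e^{ik_j}|^2\sum_xf(x)f(x+e_j)\le\kappa\varphi.$$
By Cauchy–Schwarz,
$$\int\frac{\sigma(dz)}{\rho\varphi+z}\ge\frac{(1-m)^2}{(\kappa+\rho)\varphi}\ge\frac{1-2m}{(\kappa+\rho)\varphi}.$$
Hence
$$I_{qq}\ge\frac{\gamma D(f)}\rho+\frac{\gamma(G-2D(f))}{\kappa+\rho}.$$

Now apply (20) to $U=e^{\nu\gamma A_T}$, divide by $pT$, and let $T\to\infty$:
$$\lambda_p\ge\frac{\nu\gamma^2G}{\kappa+\rho}+b_-D(f)-\kappa\|\nabla f\|^2,\qquad b_-=\beta-\frac{2\nu\gamma^2}{\kappa+\rho}.$$
We have $D\ge D_K$, and $b_->0$ for large $\kappa$. Finitely supported $f\ge0$ suffice in the supremum defining $\Pi$, by continuity in $\ell^2$ and $\|\nabla|f|\|\le\|\nabla f\|$. This proves (8). ∎

## 6. The continuum limit (9)

If $d\ge4$, then (6) gives $0\le\Pi(b)\le CK^2\le C\varepsilon/\kappa$, as required. So let $d=3$.

In Fourier variables, $\mathcal D(F)=(2\pi)^{-3}\int_{\mathbb R^3}|\widehat{F^2}|^2|k|^{-2}dk$. Let $\mathcal D_R(F)$ be the part over $|k|\le R$. For $\|F\|=1$, Plancherel's identity and the Sobolev inequality give
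$$\mathcal D_R(F)\le CR,\qquad \mathcal D(F)-\mathcal D_R(F)\le R^{-2}\|F\|_4^4\le CR^{-2}\|\nabla F\|^3.\tag{22}$$
Taking $R=\|\nabla F\|$ shows that $\mathcal D(F)\le C\|\nabla F\|$, so $\mathcal P<\infty$.

The dilation $F\mapsto s^{3/2}F(s\,\cdot)$ multiplies $\mathcal D$ by $s$ and $\|\nabla F\|^2$ by $s^2$. Hence $\mathcal P>0$ and
$$\sup_{\|F\|=1}\big[b\mathcal D(F)-\kappa\|\nabla F\|^2\big]=b^2\mathcal P/\kappa.\tag{23}$$
Since $\mathcal D$ is quartic and nonnegative, allowing $\|F\|\le1$ does not change this supremum.

Suppose that $\|f\|,\|F\|\le1$ and that $|\widehat{f^2}-\widehat{F^2}|\le CK$ on $|k|\le K$. Since $\varphi^{-1}=|k|^{-2}+O(1)$, we then have
$$|D_K(f)-\mathcal D_K(F)|\le CK^2\le C\varepsilon/\kappa.\tag{24}$$
We use this comparison in both directions.

*From $F$ to $f$.* In (23) it suffices to consider $F$ with a positive value. These satisfy $\|\nabla F\|\le C/\kappa$, so (22) gives
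$$\mathcal D(F)-\mathcal D_K(F)\le CK^{-2}\kappa^{-3}\le C\varepsilon/\kappa.$$
Let $f(x)$ be the $L^2$ norm of $F$ on $x+[0,1)^3$. Then $\|f\|=1$ and $|\widehat{f^2}-\widehat{F^2}|\le\sqrt3|k|$. By the triangle inequality in each cube,
$$\|f(\cdot+e_j)-f\|\le\|F(\cdot+e_j)-F\|\le\|\partial_jF\|.$$
So (23) and (24) give $\Pi(b)\ge(b^2\mathcal P-C\varepsilon)/\kappa$.

*From $f$ to $F$.* To bound $\Pi(b)$ from above, it suffices to consider $f$ with a positive value. By (6), these satisfy $\|\nabla f\|^2\le CK/\kappa\le CK^2$. Put
$$\tilde f(y)=f(\lfloor y\rfloor),\qquad F(y)=\int_{[0,1)^3}\tilde f(y+z)\,dz.$$
Then $F$ is an average of translates of $\tilde f$, and $\partial_jF$ is an average of translates of $\tilde f(\cdot+e_j)-\tilde f$. Thus $\|F\|\le1$ and $\|\nabla F\|\le\|\nabla f\|$.

Shifting one coordinate at a time gives $\|F-\tilde f\|\le\sqrt3\|\nabla f\|\le CK$. Hence, for $|k|\le K$,
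$$|\widehat{f^2}-\widehat{F^2}|\le\sqrt3|k|+\|F^2-\tilde f^2\|_1\le CK.$$
So (23) and (24) give $\Pi(b)\le(b^2\mathcal P+C\varepsilon)/\kappa$.

This proves (9) and completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

We first show that positive definite functionals are positively correlated:
$$\mathbb E[UU']\ge\mathbb EU\cdot\mathbb EU'.\tag{25}$$
This is an inequality of Ginibre type [7]. We use the argument that Koldobsky and Montgomery-Smith [8] gave for stable vectors.

Since $U$ and $U'$ are real, it suffices to treat $\operatorname{Re}\chi$ and $\operatorname{Re}\chi'$ for two characters, with step functions $h,h'$ as in (5). The inequality $1-\cos x\cos y\le(1-\cos x)+(1-\cos y)$ gives
$$\tfrac12\big(c(h+h')+c(h-h')\big)\le c(h)+c(h').$$
By convexity of the exponential,
$$\mathbb E[\operatorname{Re}\chi\operatorname{Re}\chi']=\tfrac12\big(e^{-\kappa c(h+h')}+e^{-\kappa c(h-h')}\big)\ge e^{-\kappa c(h)}e^{-\kappa c(h')}.$$
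This proves (25).

Now take $p=2$, and write $A_T^{(1)}$ for the functional of a single walk. Dropping terms in (2) gives
$$A_T\ge\big[A_T^{(1)}(X_1)+A_T^{(1)}(X_2)\big]+\big[B_T^{12}+B_T^{21}\big].$$
The exponential of $\nu\gamma$ times either bracket is positive definite. Separate the two factors by (25). The expectation of the first factorizes by independence. For the second, use (20) and $I_{12}=I_{21}=\gamma D(f)/\rho$, which hold for every $\kappa\ge0$. We obtain
$$\lambda_2\ge\lambda_1+\frac{\nu\gamma^2}\rho D(f)-\kappa\|\nabla f\|^2$$
for every finitely supported $f\ge0$ with $\|f\|=1$.

Take $f$ proportional to $(R-|x|)_+$. Then $\|\nabla f\|^2\le CR^{-2}$. Also $|\widehat{f^2}(k)|\ge\cos1$ for $|k|\le1/R$, so $D(f)\ge1/(CR)$ in dimension three. Choosing $R$ large gives $\lambda_2>\lambda_1$.

Finally, by Hölder's inequality, $j\mapsto j\lambda_j$ is convex on $\{0,\dots,p\}$, with value $0$ at $j=0$. Its increments are therefore nondecreasing, and we have just shown that the second exceeds the first. Since $\lambda_j$ is the average of the first $j$ increments, $\lambda_p>\lambda_{p-1}$. ∎

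## References

1. G. A. Bley and L. E. Thomas, Estimates on functional integrals of quantum mechanics and non-relativistic quantum field theory, arXiv:1512.00356.
2. M. D. Donsker and S. R. S. Varadhan, Asymptotics for the polaron, *Comm. Pure Appl. Math.* 36 (1983), 505–528.
3. J. Gärtner and F. den Hollander, Intermittency in a catalytic random medium, *Ann. Probab.* 34 (2006), 2219–2287.
4. J. Gärtner, F. den Hollander and G. Maillard, Intermittency on catalysts: symmetric exclusion, *Electron. J. Probab.* 12 (2007), 516–573.
5. J. Gärtner, F. den Hollander and G. Maillard, Intermittency on catalysts: three-dimensional simple symmetric exclusion, *Electron. J. Probab.* 14 (2009), 2091–2129.
6. J. Gärtner, F. den Hollander and G. Maillard, Intermittency on catalysts, arXiv:0706.1171.
7. J. Ginibre, General formulation of Griffiths' inequalities, *Comm. Math. Phys.* 16 (1970), 310–328.
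8. A. Koldobsky and S. J. Montgomery-Smith, Inequalities of correlation type for symmetric stable random vectors, arXiv:math/9503212.
9. E. H. Lieb and L. E. Thomas, Exact ground state energy of the strong-coupling polaron, *Comm. Math. Phys.* 183 (1997), 511–519; with erratum, arXiv:cond-mat/9512112.
10. E. H. Lieb and K. Yamazaki, Ground-state energy and effective mass of the polaron, *Phys. Rev.* 111 (1958), 728–733.
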